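\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Hb}{\overline{\mathcal{H}}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cj}[2]{{}^{#1}{#2}}
\newcommand{\pt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sp}{Spec}
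\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}


\begin{document}

\title[Reduction of Hurwitz stacks of wild covers]{The reduction modulo $p$ of Hurwitz stacks of wild Galois covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite $p$-group or, more generally, a finite group with a normal Sylow $p$-subgroup $P$ such that $H_2(G/P,\Z)=0$. We determine the irreducible components of the reduction modulo $p$ of the stack of admissible $G$-covers of curves of large genus $g$, with local monodromy in $P$. For a group of order $p^n$ it is enough that $g\ge 2n+2$. In the unbranched case the components correspond to the pairs $(I,\omega)$, where $I\subseteq P$ is a normal subgroup of $G$ and $\omega$ belongs to the Schur multiplier of the pair $(G,I)$. On the ordinary part of such a component, the covers potentially extend to finite flat torsors if and only if $I$ is abelian, and their normal models are potentially torsors if and only if $I$ is cyclic.
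\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\textsc{Notation and conventions.} We fix a prime $p$, an algebraic closure $k$ of $\F_p$ and a finite group $G$. We write $R$ for a discrete valuation ring finite over $W(k)$, with uniformizer $\pi$ and fraction field $K$. It contains the roots of unity of order $p|G|$, and we enlarge it whenever this is useful. We fix an isomorphism $\Kb\simeq\C$. In any group, $\cj{x}{y}=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. Homology of finite groups is integral unless coefficients are shown, and cohomology of schemes is \'etale. A proper connected nodal curve $X$ over an algebraically closed field of characteristic $p$ is \emph{ordinary} if $\dim H^1(X,\F_p)$ takes its largest possible value, the arithmetic genus.

\bigskip

Over $K$, the $G$-covers of curves of genus $g$ with prescribed local monodromy at $r$ points form a Hurwitz stack, which is compactified by admissible covers. When $p$ does not divide $|G|$ this stack has good reduction (\cite{DM}, \cite{ACV}). Tossici begins \cite{To} with the problem of describing the reduction in the remaining case. He then studies one cover at a time, with group $\Z/p\Z$ or $\Z/p^2\Z$, through the effective models of Romagny \cite{Ro}. Here we study the stack itself. It has a canonical model $\Hb$ over $R$, obtained by normalizing $\Mb_{g,r}$.

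\textsc{Question:} \textsl{What are the irreducible components of $\Hb_k$? On which of them do the covers extend to torsors under finite flat group schemes?}

For modular curves the components are the Igusa curves of Katz and Mazur \cite{KM}. For abelian unbranched covers they are governed by the $p$-adic monodromy of Jacobians, computed by Ekedahl \cite{Ek}. The other results known to us, which use different integral models, suppose that $p^2$ does not divide the degree. Abramovich and Oort \cite{AO} describe double covers of the line with four branch points in characteristic $2$. Bouw and Wewers \cite{BW} treat four branch points when the Sylow subgroup has order $p$ and dihedral normalizer. Proper moduli stacks for covers of degree $p$ were built by Abramovich and Romagny \cite{AR} and by Hippold \cite{Hi}. The introduction of \cite{Te} surveys the subject and describes the case of ramification divisible by $p^2$ as almost unexplored.

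We answer the first question for all $p$-groups, and for their extensions by cyclic groups of order prime to $p$, as soon as the genus exceeds a bound which is logarithmic in $|G|$. For a normal subgroup $I$ of $G$, let $M(G,I)$ be the Schur multiplier of the pair $(G,I)$, that is, the kernel of the commutator map $I\wedge G\to I$. We state the result here for $r=0$.

\begin{thmintro}[\ref{main}, \ref{cormain}, \ref{meet}]
Let $G$ have a normal Sylow $p$-subgroup $P$ of order $p^n>1$, with $H_2(G/P)=0$. Let $g$ be large: $g\ge 2n+2$ suffices if $G=P$, and $g\ge 2n+4$ suffices if $G/P$ is cyclic.
\begin{enumerate}
\item[(i)] The irreducible components of $\Hb_k$ are in canonical bijection with the pairs $(I,\omega)$, where $I\subseteq P$ is normal in $G$ and $\omega\in M(G,I)$.
\item[(ii)] Two distinct components do not meet above a smooth curve whose corresponding $G/P$-cover is ordinary.
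\item[(iii)] If $I\subseteq I'$ and $\omega$ maps to $\omega'$, the components $(I,\omega)$ and $(I',\omega')$ meet.
\end{enumerate}
\end{thmintro}

Here $I$ is the inertia group of the generic cover along the special fibre, and $\omega$ lifts its Schur invariant in $H_2(G)$. With branch points, $M(G,I)$ is replaced by an explicit finite set. For example, the stack of unbranched covers with quaternion group of order $8$ is connected for $g\ge8$, and its reduction modulo $2$ has exactly twelve irreducible components.

The guiding picture is that an ordinary curve over $R$ behaves, modulo $p$, like a handlebody whose boundary is the generic fibre. The curves with only rational components form a \emph{proper} family inside the ordinary locus, and $\Hb_k$ is locally irreducible above this family. So the number of components is bounded by a count of connected components over $\C$, which can be done with handle slides. The invariant $(I,\omega)$ shows that the bound is attained.

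Several ingredients have precursors. The combination of purity with a Frattini argument comes from Raynaud's work on $p$-group covers of curves \cite{Ra}. The link between handlebody groups and totally degenerate curves is developed by Hainaut and Petersen \cite{HP}. Our count is an analogue for handlebodies of the stable classification of covers of surfaces by $H_2(G)$, due to Livingston \cite{Li}, Zimmermann \cite{Zi} and Dunfield--Thurston \cite{DT}; see \cite{Sam} for branched covers.

The paper is arranged as follows. In \S\ref{s:stack} we describe the components and the points of $\Hb_k$ by means of fundamental groups. In \S\ref{s:types} we attach a degeneration type $(I,\omega)$ to a component, and in \S\ref{s:ord} we prove local irreducibility at ordinary points. Section \ref{s:words} is combinatorial. The main theorem is proved in \S\ref{s:main}. In \S\ref{s:tors} we answer the second question for unbranched covers at ordinary points: weak extension, in the sense of \cite{To}, holds potentially if and only if $I$ is abelian, and strong extension if and only if $I$ is cyclic. The last section contains examples.

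We do not classify the components in small genus, and we only allow local monodromy of $p$-power order. Some hypothesis on the Sylow subgroup is needed: for $G=A_4$ and $p=3$ the number of components tends to infinity with $g$ (\ref{A4}).

\section{Hurwitz stacks and their reduction}\label{s:stack}

Until the end of \S\ref{s:main} we fix a normal subgroup $P$ of $G$ of order $p^n>1$, not necessarily a Sylow subgroup. We also fix conjugacy classes $C_1,\dots,C_r$ of $G$ contained in $P$, where $r\ge0$, and a genus $g\ge3$.

\subsection{The integral model}\label{ss:model}
Let $\Mb=\Mb_{g,r}$, over $R$. Let $\mathcal H$ be the finite \'etale cover of $\mathcal M_{g,r,K}$ whose fibre above $(X,x_1,\dots,x_r)$ is the set of isomorphism classes of connected $G$-covers of $X$, \'etale away from the $x_j$, with local monodromy $C_j$ at $x_j$. We denote by $\Hb$ the normalization of $\Mb$ in $\mathcal H$. Its generic fibre has the same coarse space as the stack of admissible covers of \cite{ACV}, because the latter is normal, proper, and quasi-finite over $\Mb_K$. By Epp's theorem \cite{Ep} we can assume that $\Hb_k$ is reduced. Then $\Hb$ stays normal after any finite extension of $R$, so $\Hb_k$ no longer depends on $R$.

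Let $F$ be the function field of $\Mb_{\Kb}$, let $X$ be the generic curve, and let $X^\circ$ be the complement of its marked points. Put $\Pi=\pi_1(X^\circ_{\Fb})$. It has distinguished conjugacy classes $\mathfrak c_1,\dots,\mathfrak c_r$ of generators of inertia and, if $r=0$, a fundamental class $[X]\in H_2(\Pi,\Z_p)$. The outer action of $\Gal(\Fb/F)$ preserves these data. The fibre of $\mathcal H$ over $\Fb$ is the set $\mathfrak F$ of conjugacy classes of surjections $\varphi:\Pi\to G$ with $\varphi(\mathfrak c_j)=C_j$.

A \emph{Gauss valuation} is a valuation $v$ of $\Fb$ which extends the valuation defined by the integral divisor $\Mb_k$. The curve $X$ has a smooth model over the valuation ring $O_v$, with residue field $\kappa$, and we put
\[
N_v=\ker\big(\Pi\to\pi_1(X_\kappa)\big).
\]
By the theory of normalization, the irreducible components of $\Hb_k$ are the orbits of $\Gal(\Fb/F)$ on the pairs $(v,\varphi)$ with $\varphi\in\mathfrak F$.

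\subsection{Local monodromy}\label{ss:local}
Let $x$ be a geometric point of $\Mb$, of either characteristic. Let $A\subset\Fb$ be the strict henselization at $x$ and $\X\to\Sp A$ the universal curve. Let $U\subset\Sp A$ be the open set where $p$ is invertible and $\X$ is smooth. The geometric points $y$ of $\Hb$ above $x$ correspond to the orbits of $\pi_1(U)$ on $\mathfrak F$. If $\varphi$ is in the orbit of $y$, we say that $\varphi$ \emph{belongs to} $y$.

The specialization map $\Pi\to\pi_1(\X)=\pi_1(X_x)$ is surjective \cite[X]{SGA1}. We call its kernel $N_A$. Choose as base point a section of $\X$ through a smooth unmarked point. Then $\pi_1(U)$ acts on $\Pi$ by automorphisms, and it acts trivially on $\Pi/N_A$, because the section is defined over $A$.

If $x\in\Mb(k)$ and $v$ extends the $\pi$-adic valuation of $A$, then $v$ is a Gauss valuation and $N_v\subseteq N_A$. In this case, if $\varphi$ belongs to $y$, the component given by $(v,\varphi)$ passes through $y$.

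\section{Degeneration types}\label{s:types}

\subsection{The Schur multiplier of a pair}
Let $I$ be a normal subgroup of $G$. The \emph{exterior product} $I\wedge G$ is generated by symbols $a\wedge b$, for $a\in I$ and $b\in G$, with the relations
\begin{equation}\label{eq:rel}
aa'\wedge b=\cj{a}{(a'\wedge b)}\,(a\wedge b),\qquad
a\wedge bb'=(a\wedge b)\,\cj{b}{(a\wedge b')},\qquad a\wedge a=1,
\end{equation}
where $\cj{t}{(a\wedge b)}=\cj{t}{a}\wedge\cj{t}{b}$. Put $\partial(a\wedge b)=[a,b]$ and $M(G,I)=\ker\partial$. We recall the following facts from \cite{BL}; see also \cite{El}.

\begin{thm}\label{BL}
Conjugation by $\xi\in I\wedge G$ is the action of $\partial\xi$. The subgroup $M(G,I)$ is central and $G$ acts trivially on it. There is a natural exact sequence
\[
H_3(G)\to H_3(G/I)\to M(G,I)\to H_2(G)\to H_2(G/I)\to I/[I,G]\to H_1(G).
\]
If $\prod[a_i,b_i]=1$ with $a_i\in I$, then $\prod a_i\wedge b_i$ maps to the class in $H_2(G)$ of the corresponding closed surface.
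\end{thm}

If $I$ is a $p$-group, $G$ and $G/I$ have the same homology with coefficients in $\Z[1/p]$. So $M(G,I)$ is then a finite $p$-group.

\begin{defn}\label{deftype}
Let $I\subseteq P$ be normal in $G$ and contain all the $C_j$. Let $\Omega(I)$ be the set of tuples $(\xi;c_1,\dots,c_r)$ with $\xi\in I\wedge G$, $c_j\in C_j$ and $\partial\xi\cdot c_1\cdots c_r=1$, modulo the equivalence generated by
\begin{equation}\label{eq:equiv}
(\xi;\dots,c_j,\dots)\sim\big(\xi\cdot\cj{c_1\cdots c_{j-1}}{(c_j\wedge t)};\dots,\cj{t}{c_j},\dots\big),\qquad t\in G.
\end{equation}
A \emph{degeneration type} is a pair $(I,\omega)$ with $\omega\in\Omega(I)$.
\end{defn}

For $r=0$ we have $\Omega(I)=M(G,I)$. In general, let $B_I\subseteq M(G,I)$ be generated by the $c\wedge z$ with $c\in\bigcup C_j$ and $z$ commuting with $c$.

\begin{lem}\label{count}
Choose $s_j\in C_j$. If $s_1\cdots s_r\notin[I,G]$, then $\Omega(I)$ is empty. Otherwise it is a principal homogeneous space under $M(G,I)/B_I$.
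\end{lem}

\begin{proof}
Every class has a representative with $c_j=s_j$. This gives the first claim, and shows that $M(G,I)$ acts transitively by multiplication on $\xi$. By \eqref{eq:equiv} the subgroup $B_I$ acts trivially.

For $c_j=\cj{t}{s_j}$ put $\tilde c_j=(s_j\wedge t)^{-1}s_j$ in $\big((I\wedge G)/B_I\big)\rtimes G$. By \eqref{eq:rel} this does not depend on $t$, and $\tilde c_j=(c_j\wedge b)\,\widetilde{\cj{b}{c_j}}$ for $b\in G$. Conjugation by $\tilde c_j$ induces the action of $c_j$ on $(I\wedge G)/B_I$. Hence $\xi\tilde c_1\cdots\tilde c_r$ is invariant under \eqref{eq:equiv}, and the action of $M(G,I)/B_I$ is free.
\end{proof}

\subsection{The type of a component}
We call a closed normal subgroup $N\subseteq\Pi$ \emph{allowable} if it contains the $\mathfrak c_j$ and $\Pi/N$ has $p$-cohomological dimension at most $1$. The groups $N_v$, and $N_A$ for $x\in\Mb(k)$, are allowable. Indeed $H^2(X',\F_p)=0$ for every proper curve $X'$ over an algebraically closed field of characteristic $p$.

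Let $N$ be allowable. Let $V$ run through the open normal subgroups of $\Pi$ for which $I_V=NV/V$ is a $p$-group. Put $G_V=\Pi/V$ and
\[
\Pi_*=\varprojlim G_V,\qquad \Lambda=\varprojlim I_V\wedge G_V .
\]
The kernel of $\Pi\to\Pi_*$ is the smallest closed normal subgroup of $N$ with pro-$p$ quotient. It has no quotient of order $p$, so $H_2(\Pi,\Z_p)\to H_2(\Pi_*,\Z_p)$ is onto. Tensor the sequences of \ref{BL} with $\Z_p$ and pass to the limit. This is exact, since all the groups are finite. As $H_2(\Pi/N,\Z_p)$ and $H_3(\Pi/N,\Z_p)$ vanish, we find that
\begin{enumerate}
\item[(a)] the kernel of $\partial:\Lambda\to\Pi_*$ is $H_2(\Pi_*,\Z_p)$;
\item[(b)] an element of $N$ which is trivial in $H_1(\Pi,\Z_p)$ has its image in $\partial\Lambda$.
\end{enumerate}

If $r=0$, let $\xi\in\ker\partial$ be the image of $[X]$. If $r>0$, the group $\Pi$ is free, so $\partial$ is injective by (a). In that case choose $\gamma_j\in\mathfrak c_j$. Their product is trivial in $H_1(\Pi,\Z_p)$, so by (b) there is a unique $\xi\in\Lambda$ with $\partial\xi\cdot\gamma_1\cdots\gamma_r=1$.

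Let $\varphi\in\mathfrak F$ satisfy $I:=\varphi(N)\subseteq P$. Then $\ker\varphi$ is one of the groups $V$, and we define
\[
\omega(N,\varphi)=\big(\varphi(\xi);\varphi(\gamma_1),\dots,\varphi(\gamma_r)\big)\in\Omega(I).
\]

\begin{lem}\label{natural}
\begin{enumerate}
\item[(i)] The class $\omega(N,\varphi)$ does not depend on the $\gamma_j$. It is unchanged if $(N,\varphi)$ is transported by an automorphism of $\Pi$ which preserves the $\mathfrak c_j$ and, for $r=0$, the class $[X]$.
\item[(ii)] If $N\subseteq N'$ are allowable and $\varphi(N)=\varphi(N')\subseteq P$, then $\omega(N,\varphi)=\omega(N',\varphi)$.
\item[(iii)] Let $\alpha_i,\beta_i,\gamma_j$ be standard generators, with $\prod[\alpha_i,\beta_i]\prod\gamma_j=1$. If all the $\alpha_i$ lie in $N$, then $\xi=\prod\alpha_i\wedge\beta_i$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\gamma_j$ is replaced by $\cj{t}{\gamma_j}$, then by uniqueness $\xi$ is replaced by $\xi\cdot\cj{\gamma_1\cdots\gamma_{j-1}}{(\gamma_j\wedge t)}$. This proves the first assertion of (i), and the second follows. For (ii), the natural map $\Lambda\to\Lambda'$ sends $\xi$ to an element with the defining property of $\xi'$. For (iii), the product has the defining property of $\xi$; when $r=0$ this is the last assertion of \ref{BL}.
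\end{proof}

\begin{defn}
Let $W$ be the component of $\Hb_k$ given by $(v,\varphi)$, and assume $\varphi(N_v)\subseteq P$. The \emph{type} of $W$ is $\big(\varphi(N_v),\omega(N_v,\varphi)\big)$.
\end{defn}

By \ref{natural}(i) the type depends only on $W$. If $P$ is a Sylow subgroup, the condition $\varphi(N_v)\subseteq P$ always holds, by Grothendieck's specialization theorem \cite[X 3.9]{SGA1}.

\section{Ordinary points}\label{s:ord}
\stepcounter{subsection}

We keep the notation of \S\ref{ss:local}, with $x\in\Mb(k)$. The ring $A$ is regular, and $U=\Sp A[1/\pi q_1\cdots q_s]$, where $\pi,q_1,\dots,q_s$ is part of a regular system of parameters.

\begin{lem}\label{frattini}
The normalization of $\Sp A$ in a connected \'etale Galois cover of $U$ whose group is a $p$-group has irreducible special fibre.
\end{lem}

\begin{proof}
Otherwise a decomposition group at $(\pi)$ is a proper subgroup, so it lies in a normal subgroup of index $p$. We obtain a connected $\Z/p\Z$-cover of $U$ which splits at $(\pi)$. Since $A$ is factorial and contains the $p$-th roots of unity, this cover has an equation
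\[
t^p=u\,\pi^{e_0}q_1^{e_1}\cdots q_s^{e_s},\qquad u\in A^*,\quad 0\le e_i<p .
\]
Splitting at $(\pi)$ forces $e_0=0$, and forces the right hand side to be a $p$-th power in the fraction field of $A/\pi A$. So all the $e_i$ vanish, and the cover is unramified in codimension one. By purity \cite[X 3.1]{SGA1} it extends to an \'etale cover of $\Sp A$. Hence it is trivial, a contradiction.
\end{proof}

\begin{defn}
Let $y$ be a point of $\Hb$ above $x$, and let $\varphi$ belong to $y$. Put $I=\varphi(N_A)$. The $G/I$-cover defined by $\varphi$ extends to an \'etale cover $\X'\to\X$. We say that $y$ is \emph{ordinary} if $I\subseteq P$ and the closed fibre $X'_x$ of $\X'$ is ordinary.
\end{defn}

\begin{prop}\label{ordinary}
An ordinary point $y$ lies on exactly one irreducible component of $\Hb_k$. The type of this component is $\big(\varphi(N_A),\omega(N_A,\varphi)\big)$.
\end{prop}

\begin{proof}
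Let $\Pi'=\varphi^{-1}(I)=\pi_1(X'^{\circ}_{\Fb})$, and let $g'$ be the genus of $X'_{\Fb}$. The group $\pi_1(U)$ preserves $\Pi'$ and acts trivially on $\Pi/\Pi'$. It also preserves the filtration
\[
L\subseteq H^1(X'_{\Fb},\F_p)\subseteq H^1(\Pi',\F_p),
\]
where $L=H^1(\X',\F_p)=H^1(X'_x,\F_p)$ is the space of characters trivial on $N_A$.

The action on $L$ is trivial. The space $L$ has dimension $g'$ because $X'_x$ is ordinary, and it is isotropic for the cup product because $H^2(\X',\F_p)=H^2(X'_x,\F_p)=0$. So $H^1(X'_{\Fb},\F_p)/L$ is dual to $L$. As $R$ contains the $p$-th roots of unity, the action on this quotient is trivial. The last quotient of the filtration embeds, by residues, in a sum of copies of $\F_p(-1)$ indexed by the punctures of $\X'$. These are sections over $A$, so the action is trivial there too.

Thus $\pi_1(U)$ acts unipotently on $H^1(\Pi',\F_p)$. By the theorem of Burnside and Hall, it acts through a pro-$p$ group on the maximal pro-$p$ quotient $\Gamma$ of $\Pi'$. Now $\varphi$ factors through the quotient of $\Pi$ which is an extension of $G/I$ by $\Gamma$. The automorphisms of this extension which are trivial on $\Gamma$ and on $G/I$ are the cocycles of $G/I$ with values in the centre of $\Gamma$, and they form a pro-$p$ group. Therefore $\pi_1(U)$ acts on the orbit of $\varphi$ through a $p$-group. By \ref{frattini}, the strict henselization of $\Hb_k$ at $y$ is irreducible. This proves the first assertion.

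Let $v$ extend the $\pi$-adic valuation of $A$. By \ref{natural}(ii) it remains to show that $\varphi(N_v)=I$. If not, there is a nonzero $\chi:I\to\F_p$ which is trivial on $\varphi(N_v)$. Then $\chi\circ\varphi$ lies in $H^1(X'_\kappa,\F_p)$ and not in $L$. This is impossible, since $H^1(X'_\kappa,\F_p)$ contains $L$ and has dimension at most $g'$.
\end{proof}

\section{Words}\label{s:words}

\subsection{Moves}
A \emph{block} is either a \emph{handle} $(a,b)\in P\times G$, or a \emph{point} $\pt{c}$ with $c\in P$, carrying a label in $\{1,\dots,r\}$. Their \emph{boundaries} are $\partial(a,b)=[a,b]$ and $\partial\pt{c}=c$. The group $G$ acts on blocks by conjugation. A \emph{word} is a finite sequence of blocks, and its \emph{genus} is the number of its handles.

Two words are \emph{equivalent} if they are related by the following moves on adjacent blocks and by their inverses. Points keep their labels.
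\begin{align*}
x\,y&\longrightarrow \cj{\partial x}{y}\;x\qquad\text{for any blocks $x,y$},\tag{B}\\
(a,b)&\longrightarrow(a,ba),\tag{T}\\
(a,b)(a',b')&\longrightarrow \cj{a}{\big(\cj{b}{a^{-1}}\cdot a',\,b'\big)}\;(a,b'b),\tag{S}\\
\pt{c}(a,b)&\longrightarrow(ca,b)\,\pt{\cj{b}{c}}.\tag{P}
\end{align*}
Each move is an invertible substitution which preserves the product of the boundaries. It also preserves the subgroup generated by all the entries. Finally it preserves the normal closure $I(w)$ in $G$ of the points and of the first entries of the handles of $w$.

The equivalence classes form a monoid. By (B), a block with trivial boundary is central in it. This applies to the \emph{flat} handles $(1,x)$ and $(a,1)$, and in particular to $e=(1,1)$.

Put $d=0$ if $G=P$, $d=1$ if $G/P$ is cyclic and nontrivial, and $d=[G:P]-1$ otherwise. Put
\[
h=n+d+1 .
\]

\subsection{Trivial handles}

\begin{lem}\label{extract}
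Every word of genus at least $h$ is equivalent to a word of the form $e\,u$.
\end{lem}

\begin{proof}
Using (B) we may suppose that the word consists of $h$ handles. Modulo $P$, the move (B) permutes them and (S) reads $(1,b)(1,b')\to(1,b')(1,b'b)$. So if two handles agree modulo $P$, we can make one of them trivial modulo $P$. If $G/P$ is cyclic we can do this for any two handles, by Euclid's algorithm. In all cases we obtain $h-d=n+1$ adjacent handles with entries in $P$.

Suppose now that $s$ adjacent handles have entries in a subgroup $P_1\subseteq P$, and let $P_2\subset P_1$ be normal of index $p$. We show that $s-1$ of them can be made to have entries in $P_2$. After $n$ such steps this yields the handle $e$.

We compute additively in $P_1/P_2=\F_p$, where (B) permutes the handles. It suffices to make one of two given handles $(a,b)(a',b')$ vanish. The move (S) followed by (B) turns them into $(a,b+b')(a'-a,b')$. If $a=a'=0$, then either $b'=0$ already, or iteration makes the first handle vanish. Otherwise we may assume $a\ne0$, and iteration gives $a'=0$. By (T) we then arrange $b=-b'$. Exchanging the two handles and applying (S) gives $(0,b')(a,b)\to(a,b)(0,0)$.
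\end{proof}

\begin{lem}\label{cancel}
Let $u,u'$ have genus at least $2h$. If $e\,u$ and $e\,u'$ are equivalent, so are $u$ and $u'$.
\end{lem}

\begin{proof}
Let $w$ have genus at least $2h+1$. Write $w=w_1w_2w_3$, where $w_1$ and $w_3$ are the shortest prefix and the shortest suffix of genus $h$. Then $w_2$ is nonempty. By \ref{extract} we can choose equivalences $w_1\sim e\,u_1$ and $w_3\sim e\,u_3$. Since $e$ is central,
\[
u_1w_2w_3\sim e\,u_1w_2u_3\sim w_1w_2u_3 .
\]
Hence the class $\delta(w)$ of these words depends neither on $u_1$ nor on $u_3$. A move involves at most two adjacent blocks, so it leaves $w_1$ or $w_3$ untouched. Therefore it does not change $\delta(w)$. Finally, $\delta(e\,u)$ is the class of $u$.
\end{proof}

\subsection{Classification}
A word is \emph{complete} if its entries generate $G$, the product of its boundaries is $1$, and for each $j$ it has exactly one point of label $j$, which lies in $C_j$. Moves preserve completeness. By (B), a complete word is equivalent to a \emph{standard} one, that is, to a complete word of the form
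\[
w=(a_1,b_1)\cdots(a_m,b_m)\pt{c_1}\cdots\pt{c_r}
\]
with the labels in order. The \emph{type} of such a word is $\big(I(w),(\prod a_i\wedge b_i;c_1,\dots,c_r)\big)$.

\begin{prop}\label{words}
Every degeneration type is the type of a standard word of some genus. Two standard words of the same genus $g\ge2h$ and of the same type are equivalent.
\end{prop}

\begin{proof}
Fix $I$, and consider only words $w$ with $I(w)\subseteq I$. Call $w$ \emph{full} if its entries generate $G$ and $I(w)=I$. Let $f$ be the product of all the flat handles $(1,x)$ and $(a,1)$, for $x\in G$ and $a\in I$. This word is full.

Given $(\xi;c_1,\dots,c_r)$, write $\xi=\prod a_i\wedge b_i$. This is possible because, by \eqref{eq:rel}, the inverse of a symbol is a symbol. Then $f\prod(a_i,b_i)\prod\pt{c_j}$ has the required type. We prove the second assertion in three steps.

\emph{Step 1.} Let $\mathcal W$ be the monoid of equivalence classes modulo the further relation $e=1$. We claim that $wt=w$ in $\mathcal W$ if $w$ is full and $t$ is flat.

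The elements $s\in G$ such that $w(1,x)=w(1,sx)$ for all $x$ form a subgroup. The move (S) gives $(1,x)(a,b)=(a,b)(1,bx)$. So this subgroup contains $b$ for each handle $(a,b)$ of $w$, and by (T) it also contains $ba$. It contains the points of $w$, because (P), (T), (P) and (B) give
\[
\pt{c}(1,x)=(c,x)\pt{\cj{x}{c}}=(c,xc)\pt{\cj{xc}{c}}=\pt{c}(1,xc)=(1,cx)\pt{c}.
\]
So it is all of $G$, and $w(1,x)=w$ for every $x$.

Let $J=\{s\in I: w(s,1)=w\}$. The following identities are instances of (S) and (P):
\begin{gather*}
(s,1)(s',1)=(s's^{-1},1)(s,1),\qquad (s,1)(1,x)=(s^{-1},\cj{s}{x})(s,x),\\
(a,x)\,e=(\cj{ax}{a^{-1}},1)(a,x),\qquad \pt{c}\,e=(c,1)\pt{c}.
\end{gather*}
The first shows that $J$ is a subgroup. The third shows that $\cj{ax}{a^{-1}}\in J$ whenever $w$ is represented in $\mathcal W$ by a word containing $(a,x)$. For $s\in J$ we have $w=w(s,1)(1,x)$, so the second identity gives $\cj{sx}{s^{-1}}\in J$ for all $x$. Hence $J$ is normal in $G$. By the last two identities $J$ contains the first entries of the handles of $w$ and its points. So $J=I$, and the claim is proved.

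\emph{Step 2.} Let $\mathcal Q$ be the quotient of $\mathcal W$ in which all flat handles equal $1$. We claim that $a\wedge b\mapsto(a,b)$ defines a homomorphism $\iota:I\wedge G\to\mathcal Q^*$.

Applying (S) to $(a,b)\,\cj{b}{(a,b')}$ gives
\[
(a,b)\,\cj{b}{(a,b')}=(a,bb')\qquad\text{in }\mathcal Q .
\]
In particular every handle $(a,b)$ is invertible, with inverse $(\cj{b}{a},b^{-1})$. By (T) we have $(a,a)=1$.

For the remaining relation take $s,s'\in I$ and $\beta\in G$, and put $a=\cj{\beta}{s}$. The move (S) gives $(a,\beta^{-1})(ss',\beta)=\cj{a}{(s',\beta)}$. The inverse of $(a,\beta^{-1})$ is $(s,\beta)$, whose boundary is $sa^{-1}$. So, by (B),
\[
(ss',\beta)=(s,\beta)\,\cj{a}{(s',\beta)}=\cj{s}{(s',\beta)}\,(s,\beta).
\]
Thus all the relations \eqref{eq:rel} hold.

\emph{Step 3.} In $\mathcal Q$ a standard word equals $\iota(\xi)\pt{c_1}\cdots\pt{c_r}$, where $\xi=\prod a_i\wedge b_i$. By (P) we have $\pt{c_j}=\pt{c_j}(1,t)=(c_j,t)\pt{\cj{t}{c_j}}$. Moving the new handle to the left by (B) produces exactly the relation \eqref{eq:equiv}. So two standard words $w,w'$ of the same type are equal in $\mathcal Q$.

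By Step 1, multiplication by $f$ defines a map $\mathcal Q\to\mathcal W$, and $fw=w$, $fw'=w'$. Hence $w=w'$ in $\mathcal W$. As the genera agree, this means that $e^mw\sim e^mw'$ for some $m$. We conclude by \ref{cancel}.
\end{proof}

\section{The irreducible components of the special fibre}\label{s:main}

\subsection{Totally degenerate covers}
Let $\mathcal Z\subset\Mb$ be the locus of curves all of whose components are rational. It is the image of the gluing map from $\Mb_{0,2g+r}$. So it is closed and irreducible, and its generic point has characteristic zero.

A geometric point $y$ of $\Hb$, of either characteristic, is \emph{totally degenerate} if it lies above $\mathcal Z$ and $\varphi(N_A)\subseteq P$ for $\varphi$ belonging to $y$. Let $Z\subset\Hb$ be the set of these points.

\begin{lem}\label{Z}
The set $Z$ is open and closed in the preimage of $\mathcal Z$. Each connected component of $Z$ meets exactly one irreducible component of $\Hb_k$.
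\end{lem}

\begin{proof}
Let $y'$ specialize to $y$, both points lying above $\mathcal Z$, and let $A\subseteq A'$ be the corresponding strict henselizations of $\Mb$. The map $\Pi/N_{A'}\to\Pi/N_A$ is a surjection between free profinite groups of rank $g$, so
\begin{equation}\label{eq:NA}
N_{A'}=N_A .
\end{equation}
Hence $y'\in Z$ if and only if $y\in Z$, which gives the first assertion.

An \'etale cover of a curve with only rational components again has only rational components, so it is ordinary. Thus every $k$-point of $Z$ is ordinary. By \ref{ordinary}, the irreducible components of $\Hb_k$ cut out disjoint closed subsets of $Z_k$. A connected component of $Z$ is proper over the henselian ring $R$, so its special fibre is nonempty and connected. The second assertion follows.
\end{proof}

Let $\Sigma$ be a closed oriented surface of genus $g$ with $r$ marked points, and let $\Sigma^\circ$ be their complement. The augmented Teichm\"uller space $\Tb$ of $\Sigma$ is a union of connected strata, one for each multicurve which can be pinched. The closure of the stratum of a multicurve contains the strata of the larger multicurves. By Hinich and Vaintrob \cite{HV}, the quotient of $\Tb$ by a subgroup of finite index of the mapping class group is a normal complex space, finite over the coarse space of $\Mb_\C$. Therefore a surjection $\pi_1(\Sigma^\circ)\to G$ with local monodromies $C_j$ defines a continuous map from $\Tb$ to the coarse space of $\Hb_\C$, and the images of these maps cover that space.

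Let $w$ be a complete word of genus $g$. Choose standard generators $\alpha_i,\beta_i,\gamma_j$ of $\pi_1(\Sigma^\circ)$, ordered like the blocks of $w$. The entries of $w$ define a surjection $\varphi_w:\pi_1(\Sigma^\circ)\to G$. Let $Z(w)$ be the image, under the corresponding map, of the stratum where $\alpha_1,\dots,\alpha_g$ are pinched. Two choices of generators differ by a mapping class, so $Z(w)$ depends only on $w$. It is connected, and it lies in $Z$ because $\varphi_w$ sends the $\alpha_i$ and the $\gamma_j$ into $P$. By \ref{Z} it determines an irreducible component $W(w)$ of $\Hb_k$.

\begin{prop}\label{Ww}
\begin{enumerate}
\item[(i)] Equivalent words define the same component.
\item[(ii)] Every component of $\Hb_k$ which meets $Z$ is of the form $W(w)$.
\item[(iii)] If $w$ is standard, $W(w)$ has the same type as $w$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Read a move as a substitution in the generators. It preserves the surface relation and the conjugacy classes of the $\gamma_j$. By the Dehn--Nielsen--Baer theorem it therefore leads to another system of standard generators. The moves (B) and (T) do not change the curves $\alpha_i$ up to isotopy.

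Cutting $\Sigma^\circ$ along the $\alpha_i$ gives a sphere with holes. Its standard generators are the $\alpha_i$, the $\cj{\beta_i}{\alpha_i^{-1}}$ and the $\gamma_j$, in the order in which they occur in the surface relation. The moves (S) and (P) replace one of the $\alpha_i$ by the product of two consecutive generators of this sphere. That product is represented by a simple curve disjoint from all the $\alpha_i$. So the closures of the old stratum and of the new one both contain the stratum where these $g+1$ curves are pinched. Their images lie in the same connected component of $Z$.

(ii) Let $y\in Z_k$. Going-down holds for the finite map $\Hb\to\Mb$, since $\Mb$ is normal and every component of $\Hb$ dominates it. So $y$ is a specialization of a point above the generic point of $\mathcal Z$. The closure of that point lies in $Z$ and maps onto $\mathcal Z$. In particular it contains a complex point $z$ above an irreducible curve with $g$ nodes.

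The point $z$ comes from a surjection $\varphi$ and from a stratum of $\Tb$ where a cut system is pinched. We may take this cut system to be $\alpha_1,\dots,\alpha_g$. Since $z\in Z$, we have $\varphi(\alpha_i)\in P$. Hence $z\in Z(w)$ for a complete word $w$, and $y\in W(w)$.

(iii) Take $z\in Z(w)$ and a $k$-point $y$ to which it specializes. Let $A\subset A'\subset\Fb$ be the strict henselizations of $\Mb$ below $y$ and below $z$. Over $\C$, the \'etale specialization map is the profinite completion of the map induced by pinching. So we can identify $\Pi$ with the completion of $\pi_1(\Sigma^\circ)$ in such a way that $\varphi_w$ belongs to $z$ and $N_{A'}$ is the closed normal subgroup generated by the $\alpha_i$ and the $\gamma_j$. Then $\varphi_w$ belongs to $y$, and $N_A=N_{A'}$ by \eqref{eq:NA}. The assertion follows from \ref{ordinary} and \ref{natural}(iii).
\end{proof}

\subsection{The main theorem}

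\begin{thm}\label{main}
Let $G$ be a finite group, $P$ a normal subgroup of order $p^n>1$, and $C_1,\dots,C_r$ conjugacy classes contained in $P$. Let $g\ge2h$.
\begin{enumerate}
\item[(i)] The type is a bijection from the set of irreducible components of $\Hb_k$ which meet $Z$ to the set of degeneration types.
\item[(ii)] Suppose that $G/P$ has order prime to $p$, and that the Hurwitz stack of connected unbranched $G/P$-covers of complex curves of genus $g$ is connected. Then every irreducible component of $\Hb_k$ meets $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By \ref{Ww}, each component meeting $Z$ is $W(w)$ for a standard word $w$, and has the type of $w$. Injectivity then follows from \ref{words} and \ref{Ww}(i).

By \ref{words}, a given type is the type of a standard word of some genus $g'$. If $g'<g$ we insert copies of $e$. If $g'>g$, then by \ref{extract} the word is equivalent to $e\,u$ with $u$ standard. Equivalent standard words have the same type, by \ref{Ww} applied in genus $g'$. So $u$ has the given type and genus $g'-1$. By induction we reach genus $g$.

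(ii) Let $\Hb'$ be the normalized Hurwitz stack of $G/P$-covers with trivial local monodromy at the $r$ points. Its generic fibre is geometrically connected. It has the same coarse space as the stack of twisted $G/P$-covers, which is smooth and proper over $R$ because $p$ does not divide $|G/P|$ (\cite[3.0.2]{ACV}). Hence $\Hb'_k$ is irreducible. The map $\Hb\to\Hb'$ is finite, so for reasons of dimension every component of $\Hb_k$ maps onto $\Hb'_k$.

The group $G/P$ can be generated by $g$ elements. So a curve in $\mathcal Z(k)$ has a connected \'etale $G/P$-cover, and this cover defines a point of $\Hb'_k$. Every point of $\Hb$ above it is totally degenerate.
\end{proof}

\begin{cor}\label{cormain}
Let $P$ be a normal Sylow $p$-subgroup of order $p^n>1$, with $H_2(G/P)=0$. For $g$ large, the irreducible components of $\Hb_k$ are in bijection with the degeneration types. Their number is
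\[
\sum_I\big|M(G,I)/B_I\big| ,
\]
where $I$ runs through the subgroups of $P$ which are normal in $G$, contain the $C_j$, and satisfy $C_1\cdots C_r\subseteq[I,G]$. It is enough that $g\ge2n+2$ if $G=P$, and that $g\ge2n+4$ if $G/P$ is cyclic.

Distinct components do not meet above a smooth curve whose corresponding $G/P$-cover is ordinary.
\end{cor}

\begin{proof}
If $G/P$ is cyclic of order $m$, the connectedness required in \ref{main}(ii) holds in every genus. Indeed $\mathrm{Sp}_{2g}(\Z)$ is transitive on the elements of order $m$ of $(\Z/m\Z)^{2g}$. In general it holds for large $g$, because the connected components are then indexed by $H_2(G/P)$ (\cite[\S6]{DT}). The count is \ref{count}.

For a point as in the last sentence, $\varphi(N_A)\subseteq P$ by Grothendieck's specialization theorem. The $G/\varphi(N_A)$-cover is then ordinary by the Deuring--Shafarevich formula, and \ref{ordinary} applies.
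\end{proof}

\subsection{Intersections}

\begin{prop}\label{meet}
Let $g\ge 2h$, and let $(I,\omega)$, $(I',\omega')$ be degeneration types such that $I\subseteq I'$ and $\omega$ maps to $\omega'$. Then the components attached to them by \ref{main}(i) meet.
\end{prop}

\begin{proof}
Applying \ref{extract} $n$ times, we find a standard word $u$ of genus $g-n$ and type $(I,\omega)$. Let $x_1,\dots,x_n$ generate $I'$. The words
\[
w_0=(1,x_1)\cdots(1,x_n)\,u,\qquad w_1=(x_1,1)\cdots(x_n,1)\,u
\]
have types $(I,\omega)$ and $(I',\omega')$.

Fix a stable curve $X_0$ over $R$ of genus $g-n$ with $r+n$ marked points, whose fibres have only rational components and whose generic fibre is irreducible. Attach $n$ copies of one variable elliptic curve $E$ to it. Over $\C$, the word $w_0$ defines a cover of the resulting curve, given by $u$ on $X_0$ and by $(1,x_i)$ on the $i$-th copy of $E$. This cover depends only on $E$ and on a basis of $H_1(E,\Z/p^{n+1}\Z)$. So we obtain a map from the connected modular curve of level $p^{n+1}$ to the coarse space of $\Hb_\C$. It sends one cusp into the closure of $Z(w_0)$ and another into the closure of $Z(w_1)$.

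Let $T$ be the normalization of the $j$-line over $R$ in this modular curve. Since $T$ is normal and $\Hb$ is finite over $\Mb$, the map extends to $T$. The $G/P$-cover of our curves comes from the dual graph of $X_0$, so it extends to an \'etale cover in characteristic $p$. Moreover an \'etale cover of a curve whose components are rational or ordinary elliptic is ordinary. Thus the points of $T_k$ which are not supersingular go to ordinary points of $\Hb_k$.

By \ref{ordinary}, the image of an irreducible component of $T_k$ then lies in the unique component of $\Hb_k$ passing through the image of any one of its cusps. Hence $W(w_0)$ and $W(w_1)$ each contain the image of a component of $T_k$. But any two components of $T_k$ meet, at the supersingular points \cite[13.7.6]{KM}.
\end{proof}

\begin{rem}
In the situation of \ref{cormain} with $r=0$, the sequence of \ref{BL} gives $M(G,P)=H_2(G)$. So each Schur invariant is carried by exactly one component with $I=P$. That component meets all the other components with the same Schur invariant.
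\end{rem}

\section{Weak and strong extension of torsors}\label{s:tors}
\stepcounter{subsection}

Here $P$ is a normal Sylow $p$-subgroup of $G$ and $r=0$. We now write $X$ for a smooth proper curve over $R$. Let $Y_K\to X_K$ be a geometrically connected $G$-torsor, and let $Y$ be the normalization of $X$ in $Y_K$. After enlarging $R$ we may assume that $Y_k$ is reduced. Then $Y/P\to X$ is \'etale.

Following \cite{To}, the torsor \emph{extends weakly} if it is the generic fibre of a torsor over $X$ under a finite flat model of $G$. It \emph{extends strongly} if that torsor can be taken to be $Y$. The word \emph{potentially} allows a finite extension of $R$.

\begin{thm}\label{torsors}
Suppose that the special fibre of $Y/P$ is ordinary. Then $Y_k$ is integral. Let $I\subseteq P$ be the inertia group at its generic point.
\begin{enumerate}
\item[(i)] The cover specializes to exactly one component of $\Hb_k$, and the type of that component is of the form $(I,\omega)$.
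\item[(ii)] The torsor potentially extends weakly if and only if $I$ is abelian.
\item[(iii)] The torsor potentially extends strongly if and only if $I$ is cyclic. In that case the effective model is an extension of $G/I$ by $\mu_{|I|}$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $Y_k$ is reducible. As in \ref{frattini}, some connected $\Z/p\Z$-cover of $Y/P$ splits at the generic point of the special fibre. By purity it is \'etale. Its special fibre is then disconnected, which is absurd.

So $Y_k$ is integral and $I$ is normal in $G$. By purity $X'=Y/I$ is \'etale over $X$, and $I$ is the smallest normal subgroup with this property, even after extending $R$. Hence $I=\varphi(N_A)$ in the notation of \S\ref{ss:local}. The curve $X'_k$ is ordinary by the Deuring--Shafarevich formula, and (i) follows from \ref{ordinary}.

Let $J$ be the Jacobian of $X'$ and $g'$ its dimension. The $\Z/p\Z$-covers of $X'_{\Kb}$ are classified by $J[p](\Kb)$. Those which extend to \'etale covers of $X'$ form a subgroup of order $p^{g'}$. This subgroup lies in the kernel of the reduction map to $J[p](k)$, and that kernel also has order $p^{g'}$. So the two coincide, and we obtain:
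\begin{equation}\tag{$*$}
\text{\emph{the cover of $X'$ defined by a nonzero $\chi:I\to\Z/p\Z$ has nonzero class in $J[p](k)$.}}
\end{equation}

Suppose that $Y_K$ extends to a $\cG$-torsor $T\to X$, and let $\cI$ be the closure of $I$ in $\cG$. The normalization of $T/\cI$ is $X'$. By pull-back, $Y_K\to X'_K$ extends to an $\cI$-torsor over $X'$.

A model of $\Z/p\Z$ other than $\mu_p$ maps to $\mu_p$ by a generic isomorphism which is zero on the special fibre (\cite[\S2.1]{To}). So by $(*)$ every flat quotient of $\cI$ of order $p$ is $\mu_p$. Let $\mathcal A$ be the quotient of $\cI$ by the closure of $[I,I]$. Then the Cartier dual $\mathcal A^\vee$ has no connected flat subgroup of order $p$. Its generic fibre is constant, so $\mathcal A^\vee$ is \'etale and $\mathcal A$ is diagonalizable.

If $I$ is not abelian, choose a subgroup of index $p$ in $[I,I]$ which is normal in $I$. Modulo its closure, the commutator gives a bilinear map from $\mathcal A\times\mathcal A$ to a model of $\Z/p\Z$, and hence to $\mu_p$. This map is nonzero on the generic fibre. It thus defines a nonzero homomorphism from the connected group $\mathcal A$ to the \'etale group $\mathcal A^\vee$, which is impossible. So $I$ is abelian and $\cI$ is diagonalizable.

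Suppose moreover that $T=Y$ and that $I$ is not cyclic. Then $Y$ is faithfully flat over a $\mu_p^2$-torsor of $X'$, whose special fibre is therefore reduced. Over the function field $L$ of $X'_k$, this torsor is a purely inseparable field extension of degree $p^2$ contained in $L^{1/p}$. But $[L^{1/p}:L]=p$. This proves that the conditions in (ii) and (iii) are necessary.

Conversely, let $I$ be abelian, and let $\mathcal D$ be the diagonalizable group with character group $\Hom(I,K^*)$. A $\mu_{p^a}$-torsor on $X'_K$ is a line bundle together with a trivialization of its $p^a$-th power. The line bundle extends to $X'$, and so does the trivialization, up to a power of $\pi$. Hence, after enlarging $R$, the torsor $Y_K\to X'_K$ extends to a $\mathcal D$-torsor $T\to X'$.

The scheme of isomorphisms between two $\mathcal D$-torsors is finite over the normal scheme $X'$. So the action of $G$ extends to $T$, and $\mathcal D\rtimes G$ acts on $T$. The antidiagonal copy of $I$ acts trivially. The quotient $\cG=(\mathcal D\rtimes G)/I$ is a finite flat model of $G$ and an extension of $G/I$ by $\mathcal D$, and $T\to X$ is a $\cG$-torsor.

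If $I$ is cyclic and nontrivial, $T_k$ is given over $L$ by an equation $t^{|I|}=f$. By $(*)$, the function $f$ is not a $p$-th power in $L$. As $T_k$ is flat over $X'_k$, it is reduced. So $T$ is normal and $T=Y$. A group under which $Y$ is a torsor is the effective model (\cite[\S1]{To}).
\end{proof}

\section{Examples}
\stepcounter{subsection}

In all the examples $r=0$.

\begin{ex}
For $G=\Z/p^n\Z$ all the groups $M(G,I)$ vanish. So for $g\ge2n+2$ there are $n+1$ components. By \ref{meet} any two of them meet. On the ordinary part of each of them the covers potentially extend strongly.

For $G=(\Z/p\Z)^n$ and $I$ of dimension $i$, the space $M(G,I)=I\wedge G$ has dimension $\binom i2+i(n-i)$. For $n=2$ and $g\ge6$ this gives $(p+1)^2$ components. On the $p$ components with $I=G$, the ordinary covers potentially extend weakly but not strongly.
\end{ex}

\begin{ex}
Let $G$ be the quaternion group of order $8$, with $p=2$ and $g\ge8$. Here $H_2(G)=0$, so $M(G,I)$ is the cokernel of $H_3(G)\to H_3(G/I)$. It is trivial for $I=1$ and for $I=G$. It has order $4$ for the centre, and order $2$ for each of the three cyclic subgroups of order $4$. So there are $12$ components, and each of them meets the one with $I=G$. The ordinary covers potentially extend strongly on the other eleven. On this one they do not even extend weakly.
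\end{ex}

\begin{ex}\label{A4}
Let $G=A_4$ and $p=3$. The description of the components in \S\ref{ss:model} does not use $P$, so it still applies. We show that $\Hb_k$ has at least $2g-2$ irreducible components.

Consider the nodal curve obtained from $\mathbb P^1_k$ by gluing $x_i$ to $y_i$, for $1\le i\le g$, and the logarithmic form
\[
\sum_i(u_i-u_i')\,dz,\qquad u_i=\frac1{z-x_i},\quad u_i'=\frac1{z-y_i}.
\]
A multiple zero at $z$ imposes the conditions $\sum(u_i-u_i')=\sum(u_i^2-u_i'^2)=0$, which have codimension two. So for general $x_i,y_i$ all the zeros are simple. The curve is ordinary, so the form deforms to a logarithmic form with $2g-2$ simple zeros on the generic curve $X_\kappa$.

This form defines a $\mu_3$-torsor on $X_\kappa$, which lifts to a torsor $T$ over $O_v$. The curve $T_\kappa$ is homeomorphic to $X_\kappa$ and has $2g-2$ ordinary cusps. At each cusp $z$ the space $\Phi_z$ of vanishing cycles with coefficients in $\F_2$ has dimension $2$ (\cite[\S5]{Ka}). There is an exact sequence
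\[
0\to H^1(T_\kappa,\F_2)\to H^1(T_{\Fb},\F_2)\to\bigoplus_z\Phi_z\to0 .
\]
The first term is the part fixed by $\Z/3\Z$. So the complementary part is $\bigoplus_z\Phi_z$, a sum of $2g-2$ lines over $\F_4$.

Each $\F_4$-line in this sum defines an $A_4$-cover $\varphi$ of $X_{\Fb}$. The number of cusps at which the line has a nonzero coordinate is an invariant of the pair $(v,\varphi)$, and hence of the corresponding component. It takes every value from $1$ to $2g-2$.
\end{ex}

\end{document}
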